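\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Highest Transition Temperature of a Uniform Repulsive Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far a repulsive pair potential of scattering length $a$ can raise the transition temperature of a uniform dilute Bose gas of density $n$. The largest fractional increase is asymptotically $1.762\,(na^3)^{1/6}$, exactly half the value proposed by Huang. We prove that this is an upper bound for every nonnegative potential, hard spheres included, uniformly in the range. This halves the best rigorous bound and rules out Huang's formula. We also prove that the bound is attained, in the limit of long range, by a weak potential with a small hole at the origin, whose critical line we find exactly. Neither the exponent nor the constant can therefore be improved in a bound that is uniform in the potential.
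\end{abstract}
\maketitle

How much can repulsion raise the temperature at which a Bose gas condenses? For short-range forces there is an accepted answer, but the rigorous bounds are of a larger order of magnitude, and one may suspect that the proofs are at fault. In this note we find the best bound that holds uniformly for all repulsive potentials of a given scattering length, and we exhibit potentials that saturate it.

We use units in which $\hbar=2m=k_B=1$, and write $\lambda=\sqrt{4\pi/T}$ and $\zeta=\zeta(3/2)$. The density of the ideal gas at fugacity $z<1$ is $\lambda^{-3}g_{3/2}(z)$, where $g_{3/2}(z)=\sum_{k\ge1}z^k/k^{3/2}$. Near $z=1$ one has \cite{Robinson}
\begin{equation}
g_{3/2}(e^{-\delta})=\zeta-2\sqrt{\pi\delta}+O(\delta)\ .\label{rob}
\end{equation}
The ideal gas saturates at the density $\rho_c=\zeta/\lambda^3$, so that it condenses at $T_0=4\pi(n/\zeta)^{2/3}$.

The imperfect gas lives in a periodic cube of side $L$, with an even, measurable pair potential $v:\mathbb R^3\to[0,\infty]$ of range less than $L/2$. The scattering length $a_v$ is defined by
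\begin{equation}
8\pi a_v=\inf_\varphi{\cal E}(\varphi)\ ,\qquad {\cal E}(\varphi)=\int\bigl[2|\nabla\varphi|^2+v(1-\varphi)^2\bigr]d^3x\ ,
\end{equation}
where $\varphi\in H^1$ is real and has compact support. We call $v$ admissible if $a_v\le a$. Let $\gamma(x)$ be the one-particle density matrix, and $n_p$ the mean occupation of momentum $p$, in the grand canonical state of mean density $n$. For a sequence of boxes $L_j\to\infty$ and admissible potentials $v_j$, the condensate density is the weight at zero momentum in the limit \cite{BLP}:
\begin{equation}
n_0=\lim_{s\to\infty}\limsup_{j\to\infty}L_j^{-3}\sum_p e^{-sp^2}n_p\ .\label{n0}
\end{equation}
The sum is a Gaussian average of $\gamma(x)$ over distances of order $\sqrt s$, so $n_0>0$ implies off-diagonal long-range order. The transition temperature $T_c$ of the sequence is the supremum of the temperatures with $n_0>0$, and $\Delta T=T_c-T_0$. A fixed potential is the special case $v_j=v$.

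From the first-order virial expansion Huang \cite{Huang} obtained
\begin{equation}
\Bigl(\frac{\Delta T}{T_0}\Bigr)_{\rm Huang}=K_0(na^3)^{1/6}\ ,\qquad K_0=\frac{8\sqrt{2\pi}}{3\zeta^{2/3}}=3.524\ ,\label{huang}
\end{equation}
while Toyoda \cite{Toyoda} had found the negative of this. Baym {\it et al.} \cite{Baym} argued that for a short-range force the shift is $c_1an^{1/3}$. Simulations of the effective classical theory give $c_1\approx1.3$ \cite{AM,KPS}, and the next order has also been computed \cite{AMT}. These results are not theorems about the microscopic gas. For a fixed potential, Seiringer and Ueltschi \cite{SU} proved that $\Delta T/T_0\le[5.09+o(1)](na^3)^{1/6}$. Nam, Nguyen, Stuhl and Suhov \cite{NNSS} recently lowered the constant to $K_0$, leaving open whether (\ref{huang}) is true. Both proofs are confined to $z<1$. In the other direction, a recent preprint \cite{OpenAI} obtains condensation of dilute hard spheres at some positive temperature, without locating the transition. For the usual long-range repulsion, the van der Waals limit \cite{LP,Lieb,SZ} gives the mean-field gas, for which $\Delta T=0$.

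We shall prove the following two statements. Throughout, $c$ and $C$ denote positive absolute constants, which may change from line to line.

\medskip\noindent
(A) {\it There is an absolute constant $\kappa>0$ such that, if $na^3\le c$ and
\begin{equation}
\frac{T-T_0}{T_0}\ge\frac{K_0}{2}(na^3)^{1/6}+C(na^3)^{1/6+\kappa}\ ,\label{A}
\end{equation}
then $\gamma(x)\le C'e^{-c'|x|}$ for all $L\ge L_0$ and all admissible $v$. The numbers $C'$, $c'>0$ and $L_0$ depend only on $a$ and $T$. In particular $n_0=0$.}

\medskip\noindent
(B) {\it Let $w\ge0$ be continuous, radial, positive definite and supported in the unit ball, with $\int w=1$. Put
\begin{equation}
v_j(x)=\begin{cases}8\pi aR_j^{-3}w(x/R_j)\ ,&|x|\ge r_j\ ,\\ 0\ ,&|x|<r_j\ ,\end{cases}
\qquad r_j\to\infty\ ,\quad \frac{r_j}{R_j}\to0\ ,\quad \frac{R_j}{L_j}\to0\ .\label{hollow}
\end{equation}
Then, for all $n,T,a>0$, one has $n_0=\max(n-n_*,0)$, where $n_*$ is the unique solution of}
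\begin{equation}
\lambda^3n_*=g_{3/2}\bigl(e^{-2a\lambda^2n_*}\bigr)\ .\label{line}
\end{equation}

\medskip
In both proofs we choose the unit of length so that $T=1$, and we write $u=8\pi a$.

To prove (A) we go beyond $z=1$. The repulsion of a Feynman path with itself keeps long paths rare up to a fugacity $z_1$, and we shall show that this gain in fugacity cancels the exchange part of the loss of density. We start from the loop representation \cite{Ginibre,SU}. Let $G_t(x)=(4\pi t)^{-3/2}e^{-x^2/4t}$, abbreviate $G_t(0)$ to $G_t$, and let $G^L_t(x)$ be the periodic heat kernel. Let $dW^k_{xy}$ be the unnormalized Wiener measure on paths from $x$ to $y$ of duration $k$. Such a path $\omega$ consists of $k$ legs $\omega_i(s)=\omega(i-1+s)$, $0\le s\le1$. Two legs have the interaction $V(\xi,\xi')=\int_0^1v(\xi(s)-\xi'(s))ds$. A path has the self-interaction $U(\omega)=\sum_{i<j}V(\omega_i,\omega_j)$, and for two paths $V(\omega,\omega')$ is the sum over all pairs of legs, one from each. Define
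\begin{equation}
d\nu=\sum_{k\ge1}\frac{z^k}{k}\,dx\,dW^k_{xx}\,e^{-U}\ ,\qquad
\Xi[\chi]=\sum_{N\ge0}\frac1{N!}\int\prod_{i=1}^N\chi(\omega^i)\,d\nu(\omega^i)\;e^{-\sum_{i<j}V(\omega^i,\omega^j)}\ .
\end{equation}
The partition function is $\Xi[1]$, which is finite if $\nu$ has finite mass, and
\begin{equation}
\gamma(x)=\sum_{k\ge1}z^k\int dW^k_{0x}\,e^{-U(\omega)}\,\frac{\Xi[e^{-V(\omega,\cdot)}]}{\Xi[1]}\ .\label{gamma}
\end{equation}
The density $\rho(z)=\gamma(0)$ is continuous and strictly increasing in $z$. For $0\le\chi\le1$, write $1=\chi+(1-\chi)$ for each loop in $\Xi[1]$, and drop the interactions of the loops that carry $1-\chi$. This gives the standard comparison with a Poisson gas,
\begin{equation}
\exp\Bigl[-\int(1-\chi)\,d\nu\Bigr]\le\frac{\Xi[\chi]}{\Xi[1]}\le1\ .\label{poisson}
\end{equation}
We shall also make repeated use of
\begin{equation}
1-e^{-\sum_i x_i}\le\sum_i(1-e^{-x_i})\qquad(x_i\ge0)\ .\label{sub}
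\end{equation}

The scattering length enters through the collision volume of two independent Brownian motions $X,X'$ started at the origin,
\begin{equation}
J(\tau)=\int_{\mathbb R^3}d^3x\;E\Bigl[1-e^{-\int_0^\tau v(x+X_s-X'_s)ds}\Bigr]\ .
\end{equation}
By (\ref{sub}), applied to the periodic images, $J$ also bounds the corresponding quantity in the box. As in \cite{SU}, we estimate it variationally. Truncate $v$ at a finite height, and take a torus that contains the supports of $v$ and of a test function $\varphi$. With $h=-2\Delta+v$ and $A=(1-e^{-\tau h})^{1/2}$, the torus version of $J$ is $\|A1\|^2$. Since $A^2\le\tau h$ and $A\le1$,
\[
\|A1\|\le\|A(1-\varphi)\|+\|A\varphi\|\le\sqrt{\tau{\cal E}(\varphi)}+\|\varphi\|_2\ .
\]
Enlarging the torus and removing the truncation gives the same bound for $\sqrt J$. Now take a near-minimizer $\varphi_0$ of ${\cal E}$ with $0\le\varphi_0\le1$, and put $\varphi=(\varphi_0-\epsilon)_+/(1-\epsilon)$. Then ${\cal E}(\varphi)\le{\cal E}(\varphi_0)/(1-\epsilon)^2$. The Sobolev inequality gives $\int(\varphi_0-\epsilon)_+^2\le\epsilon^{-4}\int\varphi_0^6\le C\epsilon^{-4}{\cal E}(\varphi_0)^3$. Hence, whatever the range of $v$,
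\begin{equation}
\sqrt{J(\tau)}\le\frac{\sqrt{u\tau}+C\epsilon^{-2}a^{3/2}}{1-\epsilon}\qquad(0<\epsilon<1)\ .\label{J}
\end{equation}
In particular $J(1/2)\le C(a+a^3)$.

Assume for now that $a\le a_0$, a small absolute constant. For a Brownian path in $\mathbb R^3$, and also for a Brownian loop of $k$ legs with its normalized measure, we have
\begin{equation}
E\bigl[1-e^{-V(\omega_i,\omega_j)}\bigr]\le Ca\,d^{-3/2}\ ,\label{pair}
\end{equation}
where $d=|i-j|$ for the path, and $d=\min(|i-j|,k-|i-j|)$ for the loop. To see this, split both legs in halves and use (\ref{sub}). Two simultaneous half-legs of the path are joined by a free stretch of duration $d-\frac12$, whose kernel is at most $G_{d-1/2}$. Integration over their relative position therefore gives at most $G_{d-1/2}J(1/2)$. In the loop there is a second stretch, which supplies the factor $G_{k-d-1/2}/G_k\le8$.

We can now choose the fugacity. Let $\ell=\lceil a^{-1/2}\rceil$, and define $\sigma$ and $z_1$ by
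\begin{equation}
e^{-\sigma\ell}=E\,e^{-U}\quad\text{for a free path of $\ell$ legs in $\mathbb R^3$},\qquad z_1=e^{\sigma-\eta}\ ,\qquad\eta=a^{5/4}\ .
\end{equation}
By (\ref{sub}) and (\ref{pair}), $1-e^{-\sigma\ell}\le Ca\ell$, so that $0\le\sigma\le Ca$. The value of $\sigma$ depends on the shape of $v$, and we shall never need it.

Let $k_1=\lceil1/a\rceil$, and take $L$ so large that $G_t^L(x)\le(1+a)G_t$ for $t\le k_1$. In a path of $k>k_1$ legs, leave the first $k_1$ legs free, divide the others into as many blocks of $\ell$ legs as possible, and keep only the interactions within each block. This is the familiar subadditivity bound for self-avoiding walks. Each block has a translation-invariant kernel of mass at most $e^{-\sigma\ell}$, since periodic images only add repulsion. The free legs have a kernel bounded by $Ca^{3/2}$. Thus
\begin{equation}
z_1^k\int dW^k_{xy}\,e^{-U}\le Ca^{3/2}z_1^ke^{-\sigma(k-k_1-\ell)}\le Ca^{3/2}e^{-\eta k}\qquad(k>k_1)\ .\label{long}
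\end{equation}
It follows that $\nu$ has finite mass for $z\le z_1$, and that every term of (\ref{gamma}) is at most $Ce^{-\eta k}$. For $k\le|x|$ we use instead the bound $e^{\sigma k}G^L_k(x)\le Ce^{\sigma k-x^2/8k}\le Ce^{-|x|/16}$, where $|x|$ is the distance on the torus. Summing over $k$ gives
\begin{equation}
\gamma(x)\le C\eta^{-1}e^{-\eta|x|}\qquad(z\le z_1)\ .\label{decay}
\end{equation}

It remains to bound $\rho(z_1)$ from below, so we set $z=z_1$. Following the time slicing of \cite{NNSS}, divide $[0,1]$ into $\ell$ equal intervals $I$, and let $V_I$ be the part of $V$ that comes from $I$. For a leg $\xi$ define
\begin{equation}
\Phi(\xi)=\sum_I\int d\nu(\omega')\bigl[1-e^{-V_I(\xi,\omega')}\bigr]\ .
\end{equation}
This function is invariant under translations and under inversion. From (\ref{gamma})--(\ref{sub}),
\begin{equation}
\rho(z_1)\ge\sum_kz_1^kA_k\ ,\qquad A_k=\int dW_{00}^k\,e^{-U(\omega)-\sum_i\Phi(\omega_i)}\ .\label{Ak}
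\end{equation}

We need the mean $\bar\Phi$ of $\Phi$ over a free leg. Apply (\ref{sub}) to the $k$ legs of $\omega'$. By cyclic symmetry they contribute equally, which cancels the factor $1/k$ in $\nu$, and we need only consider the first. The piece of that leg in $I$ gives at most $J(1/\ell)$. The rest of the loop, together with $z_1^k$, has a kernel bounded by $(1+a)e^{\sigma k}G_{k-1/\ell}$ if $k\le k_1$. If $k>k_1$ it is bounded by $Ca^{3/2}e^{-\eta k}$, as in (\ref{long}). Since $\sum_kG_k=\rho_c$, these bounds add up to at most $\rho_c+C\sqrt a+Ca^{3/2}/\eta$. Using (\ref{J}) with $\epsilon=a^{1/4}$, we obtain
\begin{equation}
\bar\Phi\le\ell J(1/\ell)\bigl(\rho_c+Ca^{1/4}\bigr)\le u\rho_c\bigl(1+Ca^{1/4}\bigr)\ .\label{phibar}
\end{equation}
For a leg of a Brownian loop the mean of $\Phi$ is at most $2^{3/2}\bar\Phi$. Indeed, each term of $\Phi$ involves only the increments in one interval $I$, and their law has density at most $G_{k-1/\ell}/G_k$ with respect to the free law.

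We keep in (\ref{Ak}) the terms with $k\le\Lambda/a$, where $1\le\Lambda\le\ln(1/a)$ will be chosen later. We also keep only the loops that do not wind around the box. A loop of diameter less than $L/2$ does not feel its periodic images. The remaining loops have total weight less than $a$ once $L\ge L_0(a)$, for every $v$. Up to this error we may compute $U$ in $\mathbb R^3$.

Let $M$ be the largest even integer with $M\ell\le k$. Divide the loop into $M$ blocks of $\ell$ legs and fewer than $2\ell$ loose legs. We remove from the exponent the terms $\Phi$ of the loose legs, and all pair terms that are not internal to a block. By (\ref{pair}), the terms involving a loose leg cost at most $Ca\min(k,\ell)G_k$. At cyclic distance $d$ there are at most $\min(k,2kd/\ell)$ pairs of legs in different blocks, and these cost at most $Cak\ell^{-1/2}G_k$ in all. What is left is a convolution:
\begin{equation}
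A_k\ge\int\frac{d^3p}{(2\pi)^3}\,\hat F(p)^Me^{-(k-M\ell)p^2}-CaG_k\bigl[\min(k,\ell)+k\ell^{-1/2}\bigr]\ ,\qquad
F(x)=\int dW^\ell_{0x}\,e^{-U-\sum_i\Phi(\omega_i)}\ .\label{conv}
\end{equation}
The function $G_\ell(x)-F(x)$ is even and nonnegative, and its integral $q$ satisfies
\begin{equation}
q\le1-e^{-\sigma\ell}+\ell\bar\Phi\le Ca\ell\ .\label{q}
\end{equation}
Hence $\hat F$ is real, and $\hat F(p)\ge e^{-\ell p^2}-q$. For even $M\ge2$ this gives
\[
\hat F(p)^M\ge e^{-M\ell p^2}\bigl(1-qe^{\ell p^2}\bigr)_+^M\ge e^{-M\ell p^2}\Bigl[(1-q)^M-Mq\bigl(e^{\ell p^2}-1\bigr)\Bigr]\ .
\]
The integral in (\ref{conv}) is therefore at least $(1-q)^MG_k-Mq(G_{k-\ell}-G_k)\ge[(1-q)^M-Cq]G_k$. For $M=0$ it equals $G_k$.

Here the cancellation takes place. By (\ref{q}), $1-q\ge\exp[-\sigma\ell-\ell\bar\Phi(1+Ca\ell)]$. The unknown $\sigma$ is compensated by the fugacity, and (\ref{phibar}) yields
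\begin{equation}
z_1^k(1-q)^M\ge e^{-\delta k}\ ,\qquad\delta=u\rho_c\bigl(1+Ca^{1/4}\bigr)\ .
\end{equation}
Altogether,
\[
z_1^kA_k\ge G_ke^{-\delta k}-Ce^{C\Lambda}aG_k\bigl[\min(k,\ell)+k\ell^{-1/2}\bigr]\ .
\]
The errors sum to at most $Ce^{C\Lambda}a^{3/4}$ over $k\le\Lambda/a$. Extending the sum of $G_ke^{-\delta k}$ to all $k$ adds at most $C\sqrt a\,e^{-c\Lambda}$. We take $\Lambda$ to be a small multiple of $\ln(1/a)$, so that both errors are $O(a^{1/2+3\kappa})$ for some $0<\kappa\le1/12$. Using (\ref{rob}) and restoring the units, we arrive at
\begin{equation}
\lambda^3\rho(z_1)\ge\zeta-\sqrt{8\pi\zeta a/\lambda}-C(a/\lambda)^{1/2+3\kappa}\ .\label{dens}
\end{equation}

If $\lambda^3n$ does not exceed the right side of (\ref{dens}), then $z\le z_1$ and (\ref{decay}) applies. Put $\theta=T/T_0$ and $\alpha=a(n/\zeta)^{1/3}$, so that $\lambda^3n=\zeta\theta^{-3/2}$ and $a/\lambda=\alpha\sqrt\theta$. For $\theta\ge2$ the condition holds because $a/\lambda$ is small. For $1\le\theta\le2$ it follows from
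\[
\zeta\,\theta^{-1/4}\bigl(1-\theta^{-3/2}\bigr)\ge\sqrt{8\pi\zeta\alpha}+C\alpha^{1/2+3\kappa}\ .
\]
The left side increases on $[1,2]$ and equals $\frac32\zeta(\theta-1)+O((\theta-1)^2)$. Since $\frac23\sqrt{8\pi\alpha/\zeta}=\frac12K_0(na^3)^{1/6}$, this inequality is implied by (\ref{A}).

There remain the temperatures so high that $a>a_0$ in the units $T=1$. Take $z\le1/2$, for which (\ref{gamma}) gives $\gamma(x)\le\sum_k2^{-k}G_k^L(x)$ and hence exponential decay. Define $\Phi$ with two intervals. The argument leading to (\ref{phibar}) now gives $\bar\Phi\le Cz(a+a^3)$, and the term $k=1$ of (\ref{Ak}) gives $\rho(z)\ge zG_1[1-Cz(a+a^3)]$. With $z$ a small multiple of $1/(1+a^3)$, this is at least $c/(1+a^3)$, which exceeds $n$ when $na^3$ is small enough. The proof of (A) is complete.

We turn to (B). The potential (\ref{hollow}) is admissible, since $8\pi a_{v_j}\le\int v_j\le u$. In fact $a_{v_j}\to a$, because the Sobolev inequality gives ${\cal E}(\varphi)\ge\int v_j-C\|v_j\|_{6/5}^2$. A grand canonical state of any mean density exists. Indeed, repulsion implies $Z_{N+N'}\le Z_NZ_{N'}$ for the canonical partition functions. If the radius of convergence $z_*$ of $\sum z^NZ_N$ is finite, it follows that $Z_N\ge z_*^{-N}$. Whether or not $z_*$ is finite, the density therefore diverges as $z\to z_*$.

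That a purely repulsive potential can favor clumps is known from classical fluids \cite{Klein}. Here the hole lets any number of particles gather at almost no cost, and this stops the chemical potential at zero. We make this precise with the cell method of Lebowitz, Penrose and Lieb \cite{LP,Lieb}. Drop the index $j$, and divide the box into cubic cells of side $D$, with $D\to\infty$ and $D/R\to0$. Let $P(\mu)$ be the pressure of the ideal gas, and define
\begin{equation}
n_1=\min(n,n_*)\ ,\qquad P'(\mu_1)=n_1\ ,\qquad\mu=\mu_1+un_1\ .
\end{equation}
Equation (\ref{line}) says that $n_*=P'(-un_*)$. Thus $\mu_1<0$, $\mu\le0$, and $\mu(n-n_1)=0$.

Let $f=L^{-3}(\langle H\rangle-S)$ be the free energy density of the Gibbs state, $S$ being its entropy. This state minimizes $f$ at the given mean density. As a trial state, put $\lfloor n_1D^3\rfloor$ particles in each cell farther than $2R$ from the origin, in the ideal canonical state with Dirichlet walls. Put all the remaining particles in the lowest Dirichlet mode of the ball of diameter $r$ about the origin. (If $nL^3$ is not an integer, mix the two nearest particle numbers.) The particles in the ball interact neither with one another nor with the rest, and each has kinetic energy $4\pi^2/r^2\to0$. The unused cells are a vanishing fraction of the box. The ideal free energy density of a cell tends to $\mu_1n_1-P(\mu_1)$, and a Riemann sum bounds the interaction energy density by $\frac12un_1^2+o(1)$. Therefore
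\begin{equation}
f\le\mu_1n_1-P(\mu_1)+\tfrac12un_1^2+o(1)=\mu n-P(\mu_1)-\tfrac12un_1^2+o(1)\ .\label{upper}
\end{equation}

To extract the momentum distribution we need a lower bound with a source. Fix $s>0$, and let $Q$ be the second quantization of $1-e^{s\Delta}$. For $|t|\le1/(2s)$, let $P_t$ be the ideal pressure for the dispersion $p^2+t(1-e^{-sp^2})$, which is at least $p^2/2$. Its critical density $\rho_t=P_t'(0)$ is finite. Let $Q'$ be defined like $Q$, but with Neumann conditions on all cell walls. The periodic and Neumann heat kernels both have unit mass, and both dominate the kernel with Dirichlet conditions on the cell walls. As $|\gamma(x)|\le n$, it follows that
\begin{equation}
|\langle Q-Q'\rangle|\le CnL^3\sqrt s/D=o(L^3)\ .\label{QQ}
\end{equation}

We lower $H$ to an operator $H'$ by imposing Neumann walls and by replacing the interaction with its minimum over each pair of cells. The new interaction $W$ depends only on the particle numbers $N_b$ of the cells. Let $\bar\rho(x)$ be the step function equal to $\bar\rho_b=\min(N_b/D^3,\rho_t)$ in cell $b$. Replacing $N_b$ by $D^3\bar\rho_b$ lowers $W$ further. Since $\bar\rho$ is bounded, we can then fill in the hole and undo the discretization at a cost $o(L^3)$, using $r/R\to0$, $D/R\to0$ and the continuity of $w$. Positive definiteness of $w$, applied to $\bar\rho-n_1$, gives
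\begin{equation}
W\ge\frac{u}{2R^3}\iint w\Bigl(\frac{x-y}{R}\Bigr)\bar\rho(x)\bar\rho(y)\,d^3x\,d^3y-o(L^3)\ge un_1\int\bar\rho\,d^3x-\tfrac12un_1^2L^3-o(L^3)\ ,\label{W}
\end{equation}
uniformly in the $N_b$.

Let $Y(N)$ be the canonical partition function of one Neumann cell with the modified dispersion. For any fixed $\mu'<0$, comparison with the grand canonical sum gives $\ln Y(N)\le-\mu'N+D^3[P_t(\mu')+o(1)]$, uniformly in $N$. Fix $\epsilon>0$. We take $\mu'=\mu_1$ if $N_b\le\rho_tD^3$, and $\mu'=-\epsilon$ otherwise. In the second case we use $P_t(-\epsilon)\le P_t(0)\le P_t(\mu_1)-\mu_1\rho_t$, which follows from convexity. In both cases, because $\mu\le0$ and $\mu-\mu_1=un_1$,
\begin{equation}
\ln Y(N_b)+(\mu-2\epsilon)N_b\le-\epsilon N_b+D^3\bigl[P_t(\mu_1)+un_1\bar\rho_b+o(1)\bigr]\ .
\end{equation}
The terms in $\bar\rho$ cancel against (\ref{W}). The sum of $e^{-\epsilon N_b}$ over $N_b$ gives a constant per cell, which is negligible as $D\to\infty$. Hence
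\[
L^{-3}\ln{\rm Tr}\,e^{-H'-tQ'+(\mu-2\epsilon)N}\le P_t(\mu_1)+\tfrac12un_1^2+o(1)\ .
\]
The Gibbs variational principle and (\ref{QQ}) now give
\[
f+tL^{-3}\langle Q\rangle-(\mu-2\epsilon)n\ge-P_t(\mu_1)-\tfrac12un_1^2-o(1)\ .
\]
Combining this with (\ref{upper}), we find
\[
tL^{-3}\langle Q\rangle\ge P(\mu_1)-P_t(\mu_1)-2\epsilon n-o(1)\ .
\]
Let $j\to\infty$, then $\epsilon\to0$. Divide by $t$, and let $t\to0$ from either side. The result is
\begin{equation}
\lim_{j\to\infty}L^{-3}\sum_pe^{-sp^2}n_p=n-n_1+\int\frac{d^3p}{(2\pi)^3}\frac{e^{-sp^2}}{e^{p^2-\mu_1}-1}\ .\label{mom}
\end{equation}
As $s\to\infty$ the integral vanishes, so that $n_0=n-n_1$. This proves (B). The same proof applies to the canonical ensemble.

The transition temperature of the sequence (\ref{hollow}) is found by setting $n_*=n$ in (\ref{line}). For small $na^3$, (\ref{rob}) gives $\lambda^3n=\zeta-\sqrt{8\pi\zeta a/\lambda}+O(a/\lambda)$, which agrees with (\ref{dens}). Taking the supremum over all admissible sequences, we conclude from (A) and (B) that
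\begin{equation}
\sup\frac{\Delta T}{T_0}=\frac{K_0}{2}(na^3)^{1/6}+O\bigl((na^3)^{1/6+\kappa}\bigr)\ ,\qquad\frac{K_0}{2}=\frac{4\sqrt{2\pi}}{3\zeta^{2/3}}=1.762\ .\label{final}
\end{equation}
Thus (\ref{huang}) is false for every repulsive potential, hard spheres included, but its sign and exponent are those of the extreme case. Away from the dilute limit the enhancement is unbounded: for $y=an^{1/3}\to\infty$, (\ref{line}) gives $T_c/T_0\sim\frac43\zeta^{2/3}y/\ln y$.

Statement (A) applies to each fixed potential, whereas (B) concerns a range that tends to infinity, however slowly. It follows that for any $s$ there is a fixed potential for which (\ref{mom}) holds to any prescribed accuracy in all large boxes. We have not proved long-range order for a single fixed potential, nor macroscopic occupation of a single mode. There is also no conflict with the law $c_1an^{1/3}$ expected for a fixed short-range force. What (\ref{final}) shows is that this law cannot hold uniformly in the potential.

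The factor of two between (\ref{huang}) and (\ref{final}) has a simple origin. One factor $\sqrt2$ comes from expanding the density to first order in $a$ near $z=1$, where the mean-field energy must be kept in the exponent. The other comes from the exchange energy. It lowers the density at a given fugacity, but it also postpones condensation to a higher fugacity, and so it drops out of the answer.

\end{document}
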